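\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[margin=1.15in]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Qcal}{\mathcal Q}
\newcommand{\Peff}{\mathcal P_{\mathrm{eff}}}
\newcommand{\Pmix}{\mathcal P_{\mathrm{mix}}}
\newcommand{\DM}{D_{\mathrm M}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Reg}{Reg}

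\begin{document}

\title{The numeraire e-variable for quantum hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Larsson, Ramdas and Ruf proved that every composite null and point alternative on a measurable space admit a log-optimal e-variable, called the numeraire. We extend their theorem to quantum systems, where the measurement must be chosen together with the bet. For any von Neumann algebra, any set $\Pcal$ of normal states and any normal state $\rho$, there is a projective measurement whose outcome $X^*$ is an e-variable for $\Pcal$ and is log-optimal under $\rho$ among all measurements. It is $\rho$-almost surely unique, and it satisfies a noncommutative form of the inequality $\E[X/X^*]\le1$. No assumption of finite dimension, faithfulness, compactness or finite entropy is made. The numeraire determines a reverse information projection for the measured relative entropy, with no duality gap. We also show that the logarithm marks the limit of such results: a concave utility $U$ admits an optimal e-variable in every testing problem if and only if $xU'(x)$ is bounded at infinity. Finally, for each such utility and every composite alternative, a minimax regret e-variable exists and its regret equals the largest Bayes regret.
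\end{abstract}

\section{Introduction}

Suppose we are handed a quantum system in an unknown state. Its observables form a von Neumann algebra $\M$, for instance the bounded operators on a Hilbert space. We wish to test the null hypothesis that the state lies in a set $\Pcal$ against the alternative that it equals $\rho$. Classical testing is the case where $\M$ is commutative.

We test by betting. The statistician selects a measurement and a nonnegative payoff for each of its outcomes. The bet is an \emph{e-variable} if its expected payoff is at most one under every state in $\Pcal$. The realized payoff is then an ordinary e-value, which can be compared with $1/\alpha$ or multiplied across independent copies of the system.

For classical data, \citet{LRR} proved that a best bet exists for every null and every point alternative $\mathsf Q$. Their \emph{numeraire} $X^*$ satisfies $\E_{\mathsf Q}[X/X^*]\le1$ for all e-variables $X$. This property is equivalent to log-optimality, and it determines $X^*$ even when the optimal growth rate is infinite. Their proof uses pointwise ratios, pointwise limits inferior and almost surely convergent convex combinations. These tools are unavailable for incompatible measurements, whose outcomes do not even have a joint distribution.

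Our main result, Theorem~\ref{T_main}, is that their theorem holds \emph{in every von Neumann algebra, still with no condition on $\Pcal$ or $\rho$}. When $X^*$ is finite, the numeraire inequality takes the form
\begin{equation}\label{eq_intro}
\int_0^\infty \rho\big((X^*+t)^{-1}X(X^*+t)^{-1}\big)\,dt\le 1\quad\text{for every e-variable }X.
\end{equation}
The numeraire is a projective measurement, it is optimal among all measurements, and it is unique on the support of $\rho$. The four equivalent descriptions of its finiteness carry over too. The classical theorem is the commutative case (Section~\ref{S_classical}). One might hope to replace \eqref{eq_intro} by the literal inequality $\E[X/X^*]\le1$ for a suitable coupling of the two outcomes. We show that this is impossible already for a qubit.

The left side of \eqref{eq_intro} defines a functional $\sigma^*$, which is a reverse information projection of $\rho$ for the measured relative entropy (Theorem~\ref{T_duality}). The classical projection was developed by \citet{Li}, \citet{GHK}, \citet{LGH} and \citet{LRR}. Measured relative entropy goes back to \citet{Donald}, and it governs sequential tests that measure one copy at a time \citep{LTT}.

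The closest quantum results are the following. For two states in finite dimension, \citet{BFT} expressed the measured relative entropy as a concave maximization over positive operators and showed that projective measurements suffice. \citet{Hiai} treats such formulas in von Neumann algebras. For convex sets of states in finite dimension, \citet{BHLP} proved a minimax theorem and \citet{FFF} gave a variational formula in terms of polar sets. With faithful states in finite dimension, \eqref{eq_intro} is just the first-order condition of these programs. Our contribution is the general case, where the optimal bet may be unbounded or infinite and the optimal value may be infinite, so that maximizing it identifies nothing. To our knowledge, existence in this generality is new even for a point null. The proof keeps one idea of \citet{LRR}, which is to approximate the logarithm by utilities that are bounded above. We show that the optimizer at one truncation level is almost optimal at all lower levels, with an error that is uniform, and then pass to the limit by compactness.

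The numeraire also lets us settle two further questions. First, Theorem~\ref{T_utility} identifies the concave utilities for which an optimal e-variable always exists. Classical existence results for general utilities are given by \citet{Koning}; the new points are the noncommutative case and the necessity of the growth condition. Second, Theorem~\ref{T_composite} treats composite alternatives under the GROW and REGROW criteria of \citet{GHK}. For recent classical work on these criteria, see \citet{RLRR} and \citet{AC}.

\paragraph{Paper outline.} Section~\ref{S_num} defines the numeraire and proves that it exists. Section~\ref{S_dual} develops the duality. Section~\ref{S_ex} treats classical hypotheses, point nulls and a qubit. Section~\ref{S_util} considers general utilities, Section~\ref{S_comp} considers composite alternatives, and Section~\ref{S_sum} concludes.

\paragraph{Notation.} We write $\M_+$ for the positive elements of $\M$ and $\M_*^+$ for the normal positive functionals; see \citet{Tak} for background. The support projection $s(\varphi)$ of $\varphi\in\M_*^+$ has the property that $\varphi(b^*b)=0$ if and only if $b\,s(\varphi)=0$. The alternative $\rho$ is a normal state. The null is any nonempty $\Pcal\subset\M_*^+$ whose elements satisfy $\sigma(1)\le1$. We set $\Pi=\bigvee_{\sigma\in\Pcal}s(\sigma)$ and write $\rho\ll\Pcal$ if $\rho(\Pi)=1$, that is, if $\rho$ vanishes on every projection on which all of $\Pcal$ vanishes.

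A \emph{bet} $X$ is a normalized $\M_+$-valued measure (a POVM) on the Borel sets of $[0,\infty]$. Under $\varphi\in\M_*^+$ its outcome has law $\varphi(X(\cdot))$, and expressions such as $\E_\varphi[f(X)]$ and $\varphi(X>t)$ refer to this law. Expressions such as $2X$ denote the bet with relabeled payoffs. For bounded Borel $f$ we put $X[f]=\int f(x)X(dx)\in\M$. A bet is \emph{sharp} if it is projection-valued, in which case $f\mapsto X[f]$ is multiplicative. Each element of $\M_+$ is a sharp bet through its spectral measure. We abbreviate
\[
X^{(k)}=X[\,\cdot\wedge k],\qquad R^X_t=X[r_t],\qquad r_t(x)=\frac1{x+t}\quad(t>0),
\]
with $r_t(\infty)=0$. The set of e-variables is $\Ecal=\{X\colon\E_\sigma[X]\le1\text{ for all }\sigma\in\Pcal\}$. Since $\E_\varphi[X]=\sup_k\varphi(X^{(k)})$, a bet belongs to $\Ecal$ if and only if every $X^{(k)}$ does. We use $0\cdot\infty=0$, and an expectation with infinite negative part equals $-\infty$. Finally, the inequality of \citet{Choi} for unital positive maps states that
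\begin{equation}\label{eq_choi}
X[f]^{-1}\le X[1/f]\quad\text{whenever $f$ takes values in a compact subset of }(0,\infty).
\end{equation}

\section{The numeraire e-variable}\label{S_num}

We first need a way to divide one bet by another. For a sharp bet $Y$, define $\rho_t^Y\in\M_*^+$ by $\rho^Y_t(b)=\rho(R^Y_t\,b\,R^Y_t)$. For any bet $X$, set
\[
\langle X/Y\rangle=\int_0^\infty\E_{\rho^Y_t}[X]\,dt+\rho(Y=\infty).
\]
Because $\int_0^\infty r_t(y)^2dt=1/y$, in the commutative case this is the expectation of $X/Y$, with the ratio counted as one on $\{Y=\infty\}$.

\begin{definition}\label{D_num}
A \emph{numeraire} is a sharp e-variable $X^*$ such that $\langle X/X^*\rangle\le1$ for all $X\in\Ecal$.
\end{definition}

Taking $X=1$ gives $\E_\rho[1/X^*]\le1$. Thus a numeraire is $\rho$-almost surely positive, and the negative part of $\log X^*$ is integrable.

Log-optimality should depend only on the laws of the outcomes, and it should remain meaningful when $\E_\rho[\log X^*]=\infty$. We therefore compare bets under a common cap.

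\begin{definition}\label{D_log}
An e-variable $Y$, sharp or not, is \emph{log-optimal} if $\E_\rho[\log(Y\wedge1)]>-\infty$ and
\begin{equation}\label{eq_logopt}
\limsup_{T\to\infty}\big\{\E_\rho[\log(X\wedge T)]-\E_\rho[\log(Y\wedge T)]\big\}\le0\quad\text{for all }X\in\Ecal.
\end{equation}
\end{definition}

By monotone convergence, the left side of \eqref{eq_logopt} equals $\E_\rho[\log X]-\E_\rho[\log Y]$ if the last term is finite. For classical random variables it equals $\E_\rho[\log(X/Y)]$, with $\infty/\infty=1$, whenever that expectation is defined. We call two bets \emph{$\rho$-almost surely equal} if $X(B)s(\rho)=Y(B)s(\rho)$ for all Borel sets $B$. They then have the same law under $\rho$, and they are identical if $\rho$ is faithful.

\begin{proposition}\label{P_log}
A sharp e-variable is a numeraire if and only if it is log-optimal. If $X^*$ is a numeraire, then every log-optimal e-variable is $\rho$-almost surely equal to $X^*$.
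\end{proposition}

The proof is given after some lemmas below. Here is the main result.

\begin{theorem}\label{T_main}
For every $\M$, $\Pcal$ and $\rho$, a numeraire exists and is $\rho$-almost surely unique. It satisfies $\rho(X^*=\infty)=1-\rho(\Pi)$, and the following are equivalent:
\begin{enumerate}
\item $\rho(X^*=\infty)=0$;
\item $\rho(X=\infty)=0$ for all $X\in\Ecal$;
\item $\rho\ll\Pcal$;
\item $\lim_{t\to\infty}\sup_{X\in\Ecal}\rho(X>t)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{L_exists} below provides a numeraire with $X^*(\{\infty\})=1-\Pi$, and Proposition~\ref{P_log} gives uniqueness. Hence (i) and (iii) are equivalent. Clearly (iv) implies (ii), and (ii) implies (i). Now assume (iii) and let $X\in\Ecal$. By Markov's inequality, $b=X((t,\infty])$ satisfies $\sigma(b)\le1/t$ for all $\sigma\in\Pcal$. Since $\rho(b)=\rho(\Pi b\Pi)$, Lemma~\ref{L_tight} below yields (iv).
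\end{proof}

The remainder of this section supplies the missing proofs. It is convenient to work with a smooth version of the cap. For $T>0$ define the loss
\[
L_T(X)=\E_\rho\Big[\log\Big(1+\frac TX\Big)\Big]=\int_0^T\rho(R^X_t)\,dt\in[0,\infty].
\]
It is finite for one $T$, and then for all $T$, exactly when $\E_\rho[\log(X\wedge1)]>-\infty$. We have
\[
\log(x\wedge T)=\log T-\log(1+T/x)+\log\big(1+\min\{x/T,T/x\}\big).
\]
The last term is at most $\log2$ and tends to zero as $T\to\infty$ for each $x\in[0,\infty]$. Dominated convergence gives
\begin{equation}\label{eq_smooth}
\E_\rho[\log(X\wedge T)]=\log T-L_T(X)+o(1)\quad\text{for each bet }X.
\end{equation}
So \eqref{eq_logopt} says that $\limsup_T\{L_T(Y)-L_T(X)\}\le0$.

By the Riesz representation theorem, bets correspond to unital positive maps $C[0,\infty]\to\M$. With the topology of pointwise weak-$*$ convergence they form a compact convex set, by the theorems of Banach--Alaoglu and Tychonoff. Convex combinations in this set amount to choosing a bet at random. If $f\colon[0,\infty]\to(-\infty,\infty]$ is lower semicontinuous, then so is $X\mapsto\E_\varphi[f(X)]$, because $f$ is an increasing limit of continuous functions. Consequently \emph{$\Ecal$ is compact and convex, and each $L_T$ is lower semicontinuous}.

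A limit of sharp bets need not be sharp, and the first lemma repairs this. Its first part is a basic property of the extended positive cone of \citet{Haa}.

\begin{lemma}\label{L_sharp}
\textnormal{(a)} For each increasing sequence $(a_k)$ in $\M_+$ there is a sharp bet $Z$ such that $(a_k+t)^{-1}\downarrow R^Z_t$ for all $t>0$ and $\E_\varphi[Z]=\sup_k\varphi(a_k)$ for all $\varphi\in\M_*^+$.

\textnormal{(b)} For each $X\in\Ecal$ there is a sharp $\widehat X\in\Ecal$ with $\widehat X(\{\infty\})=1-\Pi$ and $R^{\widehat X}_t\le R^X_t$ for all $t>0$. In particular, $L_T(\widehat X)\le L_T(X)$ for all $T$.
\end{lemma}

\begin{proof}
(a) The operators $K_k=(1+a_k)^{-1}$ decrease strongly to some $K$ with $0\le K\le1$. Let $Z$ be the image of the spectral measure of $K$ under $u\mapsto1/u-1$. We have $(a_k+t)^{-1}=\psi_t(K_k)$, where $\psi_t(u)=u/(1+(t-1)u)$ is continuous on $[0,1]$. Hence this decreasing sequence converges strongly to $\psi_t(K)=R_t^Z$. Since $t-t^2r_t(x)\uparrow x$ as $t\uparrow\infty$,
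\[
\E_\varphi[Z]=\sup_t\sup_k\varphi\big(t-t^2(a_k+t)^{-1}\big)=\sup_k\varphi(a_k).
\]

(b) Apply (a) to $a_k=X^{(k)}+k(1-\Pi)$ and call the result $\widehat X$. Each $a_k$ is an e-variable, so $\widehat X\in\Ecal$. By \eqref{eq_choi},
\[
(a_k+t)^{-1}\le(X^{(k)}+t)^{-1}\le X[r_t(\cdot\wedge k)],
\]
and letting $k\to\infty$ gives $R_t^{\widehat X}\le R^X_t$. Also $R_1^{\widehat X}\le(k(1-\Pi)+1)^{-1}$ for all $k$, so $R_1^{\widehat X}\le\Pi$. Therefore $\widehat X([0,\infty))$, which is the support of $R_1^{\widehat X}$, is at most $\Pi$. Conversely, $\sigma(\widehat X=\infty)=0$ for all $\sigma\in\Pcal$, so $\widehat X(\{\infty\})\le1-\Pi$.
\end{proof}

The next lemma replaces the tangent line inequality for the logarithm. It rests on completing a square in the resolvent, as in the variational formula of \citet{Kos}.

\begin{lemma}\label{L_tangent}
Let $Y$ be a sharp bet and $X$ any bet. For all $t>0$,
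\begin{equation}\label{eq_tangent}
\rho(R^Y_t)+t\,\rho\big((R^Y_t-R^X_t)^2\big)+\E_\rho\big[r_t(Y)-tr_t(Y)^2\big]\le\rho(R^X_t)+\E_{\rho^Y_t}[X],
\end{equation}
and all five terms are nonnegative. If $L_T(Y)<\infty$ and $\int_0^T\E_{\rho_t^Y}[X]\,dt\le\rho(Y<\infty)$, then
\begin{equation}\label{eq_tangent_int}
L_T(Y)+\int_0^Tt\,\rho\big((R^Y_t-R^X_t)^2\big)\,dt\le L_T(X)+\eta_Y(T),\qquad
\eta_Y(T)=\E_\rho\Big[\frac{Y}{Y+T}\one_{\{Y<\infty\}}\Big].
\end{equation}
\end{lemma}

\begin{proof}
Write $R=R_t^Y$ and $S_k=X[r_t(\cdot\wedge k)]$. Then $t\le S_k^{-1}\le X^{(k)}+t$ by \eqref{eq_choi}, so
\[
t(R-S_k)^2\le(R-S_k)S_k^{-1}(R-S_k)=RS_k^{-1}R-2R+S_k\le RX^{(k)}R+tR^2-2R+S_k.
\]
Apply $\rho$ and let $k\to\infty$. Since $S_k\to R^X_t$ in norm and $R-tR^2=Y[r_t-tr_t^2]$, we obtain \eqref{eq_tangent}. If $L_T(Y)<\infty$, then $\rho(Y=0)=0$. For $y\in(0,\infty]$ we have $\int_0^T(r_t(y)-tr_t(y)^2)\,dt=T/(y+T)$. Integrating \eqref{eq_tangent} over $(0,T)$ now gives \eqref{eq_tangent_int}.
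\end{proof}

In the other direction, a sharp bet that violates the numeraire inequality can be improved.

\begin{lemma}\label{L_perturb}
Let $Y\in\Ecal$ be sharp with $L_1(Y)<\infty$, let $b\in\M_+$ be an e-variable, and let $\eps>0$. There is $Y_\eps\in\Ecal$ such that, for all $T>0$,
\[
\int_0^T\frac{t}{t+\eps\|b\|}\,\rho^Y_t(b)\,dt\le\rho(Y<\infty)+\frac{L_T(Y)-L_T(Y_\eps)}{\eps}.
\]
\end{lemma}

\begin{proof}
Let $Z$ be given by Lemma~\ref{L_sharp}(a) for $a_k=Y^{(k)}+\eps b$, and put $Y_\eps=Z/(1+\eps)\in\Ecal$. Fix $t$ and write $R=R^Y_t$ and $B=R^{1/2}bR^{1/2}$. Since $(Y^{(k)}+t)^{-1}\to R$ in norm, we have $R^Z_t=R^{1/2}(1+\eps B)^{-1}R^{1/2}$. Using $\|B\|\le\|b\|/t$, we get
\begin{equation}\label{eq_res}
R^Y_t-R^Z_t=R^{1/2}\,\eps B(1+\eps B)^{-1}R^{1/2}\ge\frac{\eps t}{t+\eps\|b\|}\,RbR\ge0.
\end{equation}
In particular, $\rho(R_t^Z)\le\rho(R_T^Y)\le\rho(Y<\infty)/T$ for $t\ge T$. Therefore
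\[
L_T(Y_\eps)=L_{(1+\eps)T}(Z)\le L_T(Z)+\eps\,\rho(Y<\infty).
\]
To finish, apply $\rho$ to \eqref{eq_res} and integrate over $(0,T)$ to bound $L_T(Z)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P_log}]
Let $X^*$ be a numeraire and $X\in\Ecal$. Then \eqref{eq_tangent_int} holds with $Y=X^*$ for every $T$, and $\eta_{X^*}(T)\to0$ by dominated convergence. Hence $X^*$ is log-optimal.

If $X$ is log-optimal too, then $\limsup_T\{L_T(X)-L_T(X^*)\}\le0$, so the integral in \eqref{eq_tangent_int} vanishes. By continuity in $t$, we get $R^X_ts(\rho)=R^{X^*}_ts(\rho)$ for all $t>0$. The functions $1$ and $r_t$, $t>0$, span a dense subspace of $C[0,\infty]$, by uniqueness of the Stieltjes transform. Thus $X[f]s(\rho)=X^*[f]s(\rho)$ for all continuous $f$, and hence for all bounded Borel $f$.

Conversely, let $Y$ be sharp and log-optimal. In Lemma~\ref{L_perturb}, send first $T\to\infty$ and then $\eps\downarrow0$. Monotone convergence gives $\int_0^\infty\rho_t^Y(b)\,dt\le\rho(Y<\infty)$ for every e-variable $b\in\M_+$. Taking $b=X^{(k)}$ and $k\to\infty$ shows that $\langle X/Y\rangle\le1$ for all $X\in\Ecal$.
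\end{proof}

\begin{lemma}\label{L_tight}
Let $\omega(\delta)$ be the supremum of $\rho(\Pi b\Pi)$ over all $b\in\M$ with $0\le b\le1$ and $\sup_{\sigma\in\Pcal}\sigma(b)\le\delta$. Then $\omega(\delta)\to0$ as $\delta\downarrow0$.
\end{lemma}

\begin{proof}
Otherwise weak-$*$ compactness gives $b\ge0$ with $\rho(\Pi b\Pi)>0$ and $\sigma(b)=0$ for all $\sigma\in\Pcal$. The latter implies $b^{1/2}s(\sigma)=0$ for all $\sigma\in\Pcal$. Hence $b^{1/2}\Pi=0$, a contradiction.
\end{proof}

\begin{lemma}\label{L_exists}
There is a numeraire $X^*$ with $X^*(\{\infty\})=1-\Pi$.
\end{lemma}

\begin{proof}
For each integer $n\ge1$, let $X_n$ minimize $L_n$ over the compact set $\Ecal$. The minimum is finite because $1\in\Ecal$. By Lemma~\ref{L_sharp}(b), we may take $X_n$ sharp with $X_n(\{\infty\})=1-\Pi$. Apply Lemma~\ref{L_perturb} with $Y=X_n$, $T=n$ and $b=X^{(k)}$, where $X\in\Ecal$ is arbitrary. Minimality makes the last term there nonpositive. Letting $\eps\downarrow0$ and $k\to\infty$, we obtain
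\[
\int_0^n\E_{\rho_t^{X_n}}[X]\,dt\le\rho(X_n<\infty).
\]
The integrand is nonnegative, so the same bound holds over $(0,T)$ for every $T\le n$. Thus \eqref{eq_tangent_int} gives $L_T(X_n)\le L_T(X)+\eta_{X_n}(T)$.

Now $\eta_{X_n}(T)=\rho(b)$, where $b=X_n[f]$ and $f(x)=\frac{x}{x+T}\one_{\{x<\infty\}}$. We have $0\le b\le X_n([0,\infty))=\Pi$, so $b=\Pi b\Pi$. Moreover, $\sigma(b)\le1/T$ for all $\sigma\in\Pcal$ because $f(x)\le x/T$. It follows that
\begin{equation}\label{eq_uniform}
L_T(X_n)\le L_T(X)+\omega(1/T)\quad\text{for all }X\in\Ecal\text{ and }T\le n.
\end{equation}
Let $X_\infty\in\Ecal$ be a cluster point of $(X_n)$, and let $X^*=\widehat X_\infty$ be given by Lemma~\ref{L_sharp}(b). By lower semicontinuity and \eqref{eq_uniform},
\[
L_T(X^*)\le L_T(X_\infty)\le L_T(X)+\omega(1/T)\quad\text{for all }X\in\Ecal\text{ and }T>0.
\]
By Lemma~\ref{L_tight}, the sharp e-variable $X^*$ is log-optimal. By Proposition~\ref{P_log}, it is a numeraire.
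\end{proof}

\section{Duality and reverse information projection}\label{S_dual}

Following \citet{LRR}, define the \emph{effective null}
\[
\Peff=\{\sigma\in\M_*^+\colon\E_\sigma[X]\le1\text{ for all }X\in\Ecal\}.
\]
It contains the set $\Pmix$ of countable convex combinations of elements of $\Pcal$.

\begin{definition}
The \emph{reverse information projection} (RIPr) of $\rho$ is $\sigma^*=\int_0^\infty\rho_t^{X^*}dt$, where $X^*$ is a numeraire.
\end{definition}

The integral converges in norm, since $\int_0^\infty\|\rho_t^{X^*}\|\,dt=\E_\rho[1/X^*]\le1$. It depends on $X^*$ only through the operators $R_t^{X^*}s(\rho)$, so it is uniquely determined. The numeraire inequality says that $\E_{\sigma^*}[X]\le\rho(\Pi)$ for all $X\in\Ecal$, and in particular $\sigma^*\in\Peff$. For nonnegative Borel $f$, functional calculus gives
\begin{equation}\label{eq_lr}
\E_{\sigma^*}[f(X^*)]=\E_\rho\Big[\frac{f(X^*)}{X^*}\one_{\{X^*<\infty\}}\Big].
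\end{equation}
Thus the outcome of the numeraire is its own likelihood ratio between $\rho$ and $\sigma^*$.

The \emph{measured relative entropy} is
\[
\DM(\rho\mid\sigma)=\sup\sum_i\rho(b_i)\log\frac{\rho(b_i)}{\sigma(b_i)},
\]
where the supremum is over finite families $b_i\in\M_+$ with sum $1$, and terms with $\rho(b_i)=0$ are omitted. We use the following form of its variational expression \citep{BFT,Hiai}:
\begin{equation}\label{eq_var}
\DM(\rho\mid\sigma)=\sup\{\E_\rho[\log X]\colon X\text{ is a bet with }\E_\sigma[X]\le1\}.
\end{equation}
To see ``$\le$'', pay $\rho(b_i)/\sigma(b_i)$ on outcome $i$, and zero if $\rho(b_i)=0$. To see ``$\ge$'', note that Jensen's inequality bounds $\E_\rho[\log X]$ by the classical relative entropy between the two laws of $X$, which is a supremum over finite partitions.

\begin{theorem}\label{T_duality}
The growth rate $G(\rho)=\E_\rho[\log X^*]\in[0,\infty]$ satisfies
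\begin{equation}\label{eq_duality}
G(\rho)=\max_{X\in\Ecal}\E_\rho[\log X]=\min_{\sigma\in\Peff}\DM(\rho\mid\sigma)=\DM(\rho\mid\sigma^*)=\inf_{\sigma\in\Pmix}\DM(\rho\mid\sigma).
\end{equation}
If $\rho\ll\Pcal$ and $\sigma\in\Peff$, then $X^*$ is a numeraire for the point null $\{\sigma\}$ if and only if $\sigma\ge\sigma^*$. If $G(\rho)<\infty$, these $\sigma$ are exactly the minimizers in \eqref{eq_duality}.
\end{theorem}

So $\sigma^*$ is the least minimizer when the value is finite. When $\rho\ll\Pcal$ and the value is infinite, it is still the least element of $\Peff$ against which $X^*$ is optimal.

\begin{proof}
Suppose $\rho\ll\Pcal$ and $\sigma\in\Peff$. Then $X^*$ is an e-variable for $\{\sigma\}$, and $\langle X/X^*\rangle=\E_{\sigma^*}[X]$. Hence $X^*$ is a numeraire for $\{\sigma\}$ if and only if $\E_\sigma[X]\le1$ implies $\E_{\sigma^*}[X]\le1$. By scaling, this means $\sigma^*\le\sigma$.

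The first equality in \eqref{eq_duality} follows from log-optimality. By \eqref{eq_var}, $\DM(\rho\mid\sigma)\ge G(\rho)$ for all $\sigma\in\Peff$. This proves \eqref{eq_duality} if $G(\rho)=\infty$, so assume $G=G(\rho)<\infty$. Then $\rho\ll\Pcal$. By \eqref{eq_var}, an element $\sigma\in\Peff$ satisfies $\DM(\rho\mid\sigma)=G$ exactly when $X^*$ is log-optimal for $\{\sigma\}$. By Proposition~\ref{P_log} and the preceding paragraph, this holds exactly when $\sigma\ge\sigma^*$.

It remains to approach $G$ from within $\Pmix$. First, $\sigma^*$ lies in the norm closure of $\conv(\Pcal)-\M_*^+$. Otherwise Hahn--Banach separation would give $b\in\M_+$ with $\sup_{\sigma\in\Pcal}\sigma(b)\le1<\sigma^*(b)$, contradicting $\sigma^*\in\Peff$. Fix $\eps\in(0,1/2)$, and put $w_0=1-\eps$ and $w_k=\eps2^{-k}$ for $k\ge1$. Choose $T_k\uparrow\infty$ so that $w_kT_k>2$ and
\[
\frac{G+\log2}{\log(w_kT_k/2)}\cdot\log\frac1{w_{k+1}^2}\le\eps2^{-k},\qquad k\ge0.
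\]
Choose $\sigma_k\in\conv(\Pcal)$ with $\sigma^*(b)\le\sigma_k(b)+\eps\|b\|/T_k$ for all $b\in\M_+$, and set $\sigma=\sum_kw_k\sigma_k\in\Pmix$.

Let $X$ be a bet with $\E_\sigma[X]\le1$ and $\E_\rho[\log X]>-\infty$. Then $\E_{\sigma^*}[X\wedge T_k]\le(1+\eps)/w_k$. This has two consequences. First, $\sigma^*(X>T_k)\le2/(w_kT_k)$. Applying $\DM(\rho\mid\sigma^*)=G$ to the measurement that records whether $X>T_k$ gives
\[
\rho(X>T_k)\log(w_kT_k/2)\le G+\log2.
\]
In particular, $\rho(X=\infty)=0$. Second, $Y=\sum_kw_k^2(X\wedge T_k)$ satisfies $\E_{\sigma^*}[Y]\le1+\eps$, so $\E_\rho[\log Y]\le G+\eps$ by \eqref{eq_var}. Since $X\le Y/w_k^2$ on $\{X\le T_k\}$, we conclude that
\[
\E_\rho[\log X]\le\E_\rho[\log Y]+\log\frac1{w_0^2}+\sum_{k\ge0}\rho(X>T_k)\log\frac1{w_{k+1}^2}\le G+3\eps-2\log(1-\eps).
\]
By \eqref{eq_var}, the same bound holds for $\DM(\rho\mid\sigma)$. Now let $\eps\downarrow0$.
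\end{proof}

\section{Examples}\label{S_ex}

\subsection{Classical hypotheses}\label{S_classical}

We check that Theorem~\ref{T_main} contains the theorem of \citet{LRR}, including the case with no reference measure. Let $\Pcal_0$ be any nonempty set of probability measures on a measurable space, let $\Ecal_0$ be its set of classical e-variables, and let $\mathsf Q$ be the alternative. Take $\M=L^\infty(\mathsf Q)$ and $\rho=\E_{\mathsf Q}$. Let $\Pcal$ consist of the measures $\mathsf P\ll\mathsf Q$ with $\E_{\mathsf P}[X]\le1$ for all $X\in\Ecal_0$. Sharp bets are $[0,\infty]$-valued random variables modulo $\mathsf Q$-nullsets, and general bets are randomized ones.

We claim that the sharp elements of $\Ecal$ are exactly the equivalence classes of elements of $\Ecal_0$. One inclusion holds by definition. For the other, let $C$ be the set of $f\in L^2(\mathsf Q)$ that are almost surely dominated by an element of $\Ecal_0$. This set is convex. It is also closed, since $\Ecal_0$ is stable under limits inferior by Fatou's lemma. Suppose a bounded $f\ge0$ lies outside $C$. As $C$ is downward closed and contains $1$, separation gives $h\ge0$ with $\sup_{f'\in C}\E_{\mathsf Q}[hf']=1<\E_{\mathsf Q}[hf]$. Then $h\,d\mathsf Q\in\Pcal$, so $f\notin\Ecal$. Hence every bounded sharp $f\in\Ecal$ is almost surely dominated by some $X\in\Ecal_0$, and $f\wedge X\in\Ecal_0$ is a version of $f$. Truncation and a limit inferior extend this to unbounded $f$.

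Definition~\ref{D_num} now gives $\E_{\mathsf Q}[X/X^*]\le1$ for all $X\in\Ecal_0$. Applying the claim to $\infty\one_A$ shows that $\rho\ll\Pcal$ is equivalent to $\mathsf Q\ll\Pcal_0$. Finally, \eqref{eq_lr} shows that $d\sigma^*/d\mathsf Q=1/X^*$, which is the classical RIPr.

\subsection{A point null}

For $\Pcal=\{\sigma\}$ the numeraire plays the role of a likelihood ratio.

\begin{corollary}
For any normal states $\rho$ and $\sigma$, there is a projective measurement with outcomes in $[0,\infty]$ whose two outcome laws have relative entropy $\DM(\rho\mid\sigma)$. If both states are faithful, there is a unique injective positive self-adjoint operator $X$ affiliated with $\M$ such that
\begin{equation}\label{eq_RN}
\sigma(b)=\int_0^\infty\rho\big((X+t)^{-1}b\,(X+t)^{-1}\big)\,dt\quad\text{for all }b\in\M_+.
\end{equation}
\end{corollary}

\begin{proof}
The relative entropy between the laws of $X^*$ lies between $\E_\rho[\log X^*]$ and $\DM(\rho\mid\sigma)$. These two numbers agree by Theorem~\ref{T_duality}. If both states are faithful, then $X^*(\{0,\infty\})=0$ and $\sigma^*\le\sigma$. By \eqref{eq_lr}, $\E_{\sigma^*}[X^*]=1\ge\E_\sigma[X^*]$. Hence $(\sigma-\sigma^*)(X^*>0)=0$, which forces $\sigma=\sigma^*$. Conversely, a solution $X$ of \eqref{eq_RN} has $\E_\sigma[X]=1$ and $\langle Y/X\rangle=\E_\sigma[Y]$ for all bets $Y$. It is therefore a numeraire, and so it equals $X^*$.
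\end{proof}

\subsection{Coherence of a qubit}\label{S_qubit}

Let $\M$ be the $2\times2$ matrices, with Pauli matrices $S_x$ and $S_z$, and identify states with density matrices. The null consists of the states that are diagonal in the eigenbasis of $S_z$. The alternative is $\rho=\frac12(1+aS_x+zS_z)$, where $0<a<1$ and $a^2+z^2\le1$. The operator $X^*=1+aS_x$ has expectation one under every null state. Computing in its eigenbasis gives
\[
\int_0^\infty(X^*+t)^{-1}\rho\,(X^*+t)^{-1}dt=\tfrac12(1+\zeta S_z),\qquad\zeta=\frac{z}{2a}\log\frac{1+a}{1-a}.
\]
This matrix is positive, diagonal and of trace one, so it belongs to the null. Hence $X^*$ is the numeraire and the matrix is the RIPr $\sigma^*$. For $z\ne0$ it differs from the dephased state $\frac12(1+zS_z)$.

The same example shows that the numeraire inequality cannot be stated in terms of a joint distribution.

\begin{proposition}
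For some point null and alternative on a qubit, no e-variable $Y$ has the following property: for every $X\in\Ecal$, some coupling of the $\rho$-laws of $X$ and $Y$ satisfies $\E[X/Y]\le1$.
\end{proposition}

\begin{proof}
Take $a=3/5$ and $z=4/5$, so that $\zeta=\frac43\log2$. Let the null be $\{\sigma^*\}$, for which $X^*$ is still the numeraire. Suppose $Y$ has the stated property. Taking $X=X^*$ and using Jensen's inequality gives $\E_\rho[\log Y]\ge\E_\rho[\log X^*]$. By Proposition~\ref{P_log}, $Y$ has the same law as $X^*$, so $Y\le1.6$ almost surely. But $X=(1-S_z)/(1-\zeta)$ is an e-variable with $\E_\rho[X]=(1-z)/(1-\zeta)>2.6$. Every coupling therefore gives $\E[X/Y]>1$.
\end{proof}

\section{Beyond the logarithm}\label{S_util}

A \emph{utility} is a nondecreasing concave function $U\colon(0,\infty)\to\R$, extended to $[0,\infty]$ by limits. We write $U'$ for its right derivative. An e-variable is \emph{$U$-optimal} if it satisfies Definition~\ref{D_log} with $U$ in place of the logarithm. We do not assume that $U$ is operator concave, and a $U$-optimal bet is not required to be sharp. In the commutative case it can be taken sharp, by Jensen's inequality.

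\begin{theorem}\label{T_utility}
For a utility $U$, the following are equivalent:
\begin{enumerate}
\item $\sup_{x\ge1}xU'(x)<\infty$;
\item a $U$-optimal e-variable exists for every $\M$, $\Pcal$ and $\rho$;
\item a $U$-optimal e-variable exists for every point null $\{\mathsf P\}$ and alternative $\mathsf Q\ll\mathsf P$ on a countable sample space.
\end{enumerate}
\end{theorem}

The condition in (i) is weaker than boundedness above, and it is not the asymptotic elasticity condition of \citet{KS}, who assume that the optimal value is finite. For example, it excludes $U(x)=\sqrt x$. Its sufficiency comes from the following lemma, which shows that the numeraire controls the upper tails of all e-variables at once.

\begin{lemma}\label{L_tail}
Let $Y=(1+X^*)/2$ and
\[
\theta(T)=\sup_{X\in\Ecal}\int_T^\infty\big(\rho(X>t)-\rho(Y>t)\big)^+\frac{dt}t.
\]
Then $\theta(T)$ is finite for all $T>0$, and $\theta(T)\to0$ as $T\to\infty$.
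\end{lemma}

\begin{proof}
Fix $K\ge1$ and $X\in\Ecal$, and put $Z=K^2X^*$. The following inequalities hold for all values of the outcomes:
\[
\one_{\{X>t\}}\le1-tr_t(KX)+\frac t{KX}\one_{\{X>t\}},\qquad
1-tr_t(Z)\le\one_{\{Y>t\}}+\frac{2K^2Y}t\one_{\{Y\le t\}}.
\]
By \eqref{eq_tangent}, we also have $\E_\rho[r_t(Z)]\le\E_\rho[r_t(KX)]+\E_{\rho_t^Z}[KX]$. Combining the three gives
\[
\frac{\rho(X>t)-\rho(Y>t)}t\le\E_\rho\Big[\frac{\one_{\{X>t\}}}{KX}\Big]+\E_{\rho^Z_t}[KX]+\E_\rho\Big[\frac{2K^2Y}{t^2}\one_{\{Y\le t\}}\Big].
\]
The first term on the right has integral at most $1/K$ over $(0,\infty)$. So does the second, because $\int_0^\infty\rho^Z_t\,dt=\sigma^*/K^2$ by a change of variables. Hence
\[
\theta(T)\le\frac2K+2K^2\,\E_\rho\Big[\frac Y{Y\vee T}\one_{\{Y<\infty\}}\Big].
\]
Let $T\to\infty$ and then $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T_utility}]
(i) $\Rightarrow$ (ii): Let $C$ be the supremum in (i), and let $Y\in\Ecal$ be as in Lemma~\ref{L_tail}. The function
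\[
J_T(X)=\E_\rho[U(X\wedge T)]-\E_\rho[U(Y\wedge T)]
\]
is affine and upper semicontinuous on $\Ecal$, with values in $[-\infty,\infty)$. For $1\le T\le T'$,
\[
J_{T'}(X)=J_T(X)+\int_T^{T'}\big(\rho(X>t)-\rho(Y>t)\big)U'(t)\,dt\le J_T(X)+C\theta(T).
\]
Since $\theta(T)\to0$, the limit $J(X)=\lim_TJ_T(X)$ exists in $[-\infty,\infty)$, and
\begin{equation}\label{eq_J}
J(X)=\inf_{T\ge1}\{J_T(X)+C\theta(T)\}.
\end{equation}
Thus $J$ is affine and upper semicontinuous, and $J(Y)=0$. It attains a finite maximum on the compact set $\Ecal$, and its maximizers are exactly the $U$-optimal e-variables.

(ii) $\Rightarrow$ (iii) is trivial.

(iii) $\Rightarrow$ (i): Suppose (i) fails. Then $U$ is strictly increasing, and we may rescale it so that $U'(1)\le1$. Choose $x_k\ge1$ with $x_kU'(x_k)\ge k2^k$. On $\{0,1,2,\dots\}$, define $\mathsf Q$ and $\mathsf P$ by
\[
q_k=2^{-k},\qquad p_k=\frac{2^{-k}U'(x_k)}k\quad(k\ge1),\qquad q_0=0,\qquad p_0=1-\sum_{k\ge1}p_k>0.
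\]
Note that $p_kx_k\ge1$. If a $U$-optimal e-variable exists, it can be taken to be a nonrandom sequence $(y_k)$ with $\sum_kp_ky_k\le1$. It is not identically zero, so fix $j$ with $y_j>0$ and put $\delta=p_jy_j/2\le1/2$. For large $k$ we have $p_ky_k\le1/2$, and hence $y_k+\delta/p_k\le x_k$.

Now halve $y_j$ and raise $y_k$ by $\delta/p_k$. The result is again an e-variable. The loss in expected utility at $j$ is finite and does not depend on $k$. The gain at $k$ is at least $q_kU'(x_k)\delta/p_k=k\delta$. For large $k$, this contradicts optimality.
\end{proof}

\citet[Section~6]{LRR} ask how far their duality extends to other divergences. In contrast to existence, duality holds for every utility. Let $V(y)=\sup_{x>0}\{U(x)-xy\}$. For $\tau\in\M_*^+$, define the measured divergence
\[
D_U(\rho\mid\tau)=\sup\sum_i\rho(b_i)V\Big(\frac{\tau(b_i)}{\rho(b_i)}\Big)=\sup_{X\text{ simple}}\big\{\E_\rho[U(X)]-\E_\tau[X]\big\}.
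\]
The first supremum is as in the definition of $\DM$. A bet is \emph{simple} if it has finitely many payoffs, all in $(0,\infty)$, and the two suprema agree by optimizing over these payoffs.

\begin{proposition}\label{P_fdual}
For every utility $U$,
\[
\sup_{X\in\Ecal}\E_\rho[U(X)]=\min_{y\ge0,\ \sigma\in\Peff}\{y+D_U(\rho\mid y\sigma)\}.
\]
\end{proposition}

For $U(x)=x^{1-\gamma}/(1-\gamma)$, this yields reverse projections for the measured R\'enyi divergence of any order $1/\gamma\in(0,1)\cup(1,\infty)$.

\begin{proof}
Call the left side $u$. For ``$\le$'', approximate $X\in\Ecal$ by the simple bets $(\lfloor k(X\wedge k)\rfloor+1)/k$ and use monotone convergence. For ``$\ge$'', we may assume $u<\infty$. Let $A$ be the set of pairs $(b,v)$, with $b\in\M$ self-adjoint and $v\in\R$, such that some simple bet $X$ has $\int x\,X(dx)\le b$ and $\E_\rho[U(X)]>v$. This set is convex, has nonempty norm interior, and does not meet $(\Ecal\cap\M_+)\times\{u\}$. Separation gives a bounded functional $\tau$ and $\alpha\in\R$, not both zero, with
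\[
\alpha v-\tau(b)\le\alpha u-\tau(b')\quad\text{for all }(b,v)\in A\text{ and }b'\in\Ecal\cap\M_+.
\]
The form of $A$ forces $\tau\ge0$ and $\alpha\ge0$. If $\alpha=0$, taking $b=1/2$ and $b'=1$ gives $\tau=0$. So we may take $\alpha=1$. With $y=\sup_{b'}\tau(b')<\infty$, we obtain
\begin{equation}\label{eq_sep}
\E_\rho[U(X)]-\tau\Big(\int x\,X(dx)\Big)\le u-y\quad\text{for all simple }X.
\end{equation}
Write $\tau=\tau_n+\tau_s$ with $\tau_n$ normal and $\tau_s$ singular. Every nonzero projection dominates a nonzero projection on which $\tau_s$ vanishes \citep[Theorems~III.2.14 and~III.3.8]{Tak}. Hence there is a net of projections $p\uparrow1$ with $\tau_s(p)=0$. Apply \eqref{eq_sep} to the simple bet $pX(\cdot)p+(1-p)\delta_\eps$, then let $p\uparrow1$ and $\eps\downarrow0$. This gives $D_U(\rho\mid\tau_n)\le u-y$. Finally, $\tau_n=y\sigma$ for some $\sigma\in\Peff$, by the definition of $y$.
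\end{proof}

\section{Composite alternatives}\label{S_comp}

Let $\Qcal$ be any nonempty set of normal states, and let $U$ satisfy Theorem~\ref{T_utility}(i). For each normal state $\rho$, let $X_\rho$ be $U$-optimal. Define the \emph{regret} of $X\in\Ecal$ by
\[
\Reg_\rho(X)=\lim_{T\to\infty}\big\{\E_\rho[U(X_\rho\wedge T)]-\E_\rho[U(X\wedge T)]\big\}\in[0,\infty].
\]
In the notation of \eqref{eq_J}, this is $\max J-J(X)$. So the limit exists, does not depend on the choice of $X_\rho$, and is affine and lower semicontinuous in $X$. For a finitely supported prior $\pi$ on $\Qcal$, write $\rho_\pi=\sum_\rho\pi(\rho)\rho$. The next result is a minimax theorem of the redundancy--capacity type; compare \citet{Haussler} for classical coding.

\begin{theorem}\label{T_composite}
For every function $c\colon\Qcal\to\R$,
\[
\min_{X\in\Ecal}\sup_{\rho\in\Qcal}\{\Reg_\rho(X)-c(\rho)\}=\sup_\pi\sum_\rho\pi(\rho)\{\Reg_\rho(X_{\rho_\pi})-c(\rho)\},
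\]
where $\pi$ ranges over finitely supported priors. The minimum is attained, and for $U=\log$ it is attained by a sharp e-variable.
\end{theorem}

\begin{proof}
Put $f_\rho=\Reg_\rho-c(\rho)$. The function $\sup_\rho f_\rho$ is lower semicontinuous on the compact set $\Ecal$, so it attains its minimum. For $U=\log$, Lemma~\ref{L_sharp}(b) and \eqref{eq_smooth} show that passing to $\widehat X$ increases no regret. Linearity of expectations in the state gives
\[
\sum_\rho\pi(\rho)f_\rho(X)=\sum_\rho\pi(\rho)f_\rho(X_{\rho_\pi})+\Reg_{\rho_\pi}(X).
\]
Since the last term is nonnegative, ``$\ge$'' follows.

For ``$\le$'', let $v\in\R$ be smaller than the minimum. The open sets $\{f_\rho>v\}$ cover $\Ecal$, so finitely many of them do, say for $\rho_1,\dots,\rho_n$. The convex set of $w\in\R^n$ that dominate $(f_{\rho_i}(X))_i$ for some $X\in\Ecal$ does not meet $(-\infty,v]^n$. By separation, there is a probability vector $\pi$ with $\sum_i\pi_if_{\rho_i}(X)\ge v$ whenever all $f_{\rho_i}(X)$ are finite. Put $\pi^\eps_i=(1-\eps)\pi_i+\eps/n$. Then
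\[
\sum_i\pi_i^\eps f_{\rho_i}(X)\ge(1-\eps)v-\eps\max_i|c(\rho_i)|\quad\text{for all }X\in\Ecal,
\]
because the left side is infinite as soon as one $f_{\rho_i}(X)$ is. Take $X=X_{\rho_{\pi^\eps}}$ and let $\eps\downarrow0$.
\end{proof}

With $U=\log$ and $c=0$, the theorem gives a REGROW e-variable under no assumptions. If $G(\rho)<\infty$, then $\Reg_\rho(X)=G(\rho)-\E_\rho[\log X]$. Taking $c=G$ and using Theorem~\ref{T_duality} therefore solves the GROW problem.

\begin{corollary}
If $G(\rho)<\infty$ for each $\rho\in\Qcal$, then
\[
\max_{X\in\Ecal}\inf_{\rho\in\Qcal}\E_\rho[\log X]=\inf_{\rho\in\conv(\Qcal)}\ \inf_{\sigma\in\Pmix}\DM(\rho\mid\sigma),
\]
and a sharp e-variable attains the maximum.
\end{corollary}

Some finiteness condition is needed here: \citet{RLRR} show that without one, GROW duality can fail even for a classical point null.

\section{Summary}\label{S_sum}

The numeraire theorem does not depend on commutativity. In every von Neumann algebra, every null and point alternative admit an essentially unique log-optimal measurement. It is projective, it is characterized by the inequality in Definition~\ref{D_num}, and it determines a reverse information projection for the measured relative entropy. It also bounds the tails of all other e-variables. This bound gives optimal and minimax regret e-variables for every utility with $xU'(x)$ bounded at infinity, and for any other utility optimal e-variables can fail to exist.

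Two limitations remain. We optimize over all measurements in $\M$, and Lemmas~\ref{L_sharp} and~\ref{L_perturb} do not apply to restricted classes such as local measurements. Also, Section~\ref{S_comp} produces bets in the algebra. For a classical composite alternative with no reference measure, it does not assert that the optimizer is a measurable function of the data.

\end{document}
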